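\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Fscr}{\mathscr F}
\newcommand{\RBbb}{\mathbb R}
\newcommand{\dbar}{\bar\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ch}{{\rm ch}}
\newcommand{\HYM}{\text{\rm\tiny HYM}}
\newcommand{\ext}[1]{{\wedge^{#1}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Exterior powers and the Yang-Mills flow]{Exterior powers and continuity of the Yang-Mills flow on semistable bundles}
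\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yang-Mills flow, semistable bundles, ideal connections, polar decomposition}
\subjclass[2020]{53C07, 32G13, 58E15}

\maketitle

\section{Introduction}

Fix a connected compact K\"ahler manifold $(X,\omega)$ of dimension $n$ and a smooth hermitian bundle $(E,h)\to X$ of rank $r$. Started at an integrable unitary connection, the Yang-Mills flow exists for all time and stays in one complex gauge orbit \cite{Don85}. If the initial holomorphic structure is stable, the flow converges to the Hermitian-Yang-Mills (HYM) connection given by the Donaldson-Uhlenbeck-Yau theorem \cite{Don85,Don87,UY86,Sim88}. On a Riemann surface there is a smooth limit for semistable initial data as well \cite{Das92,Rad92}. In higher dimensions curvature may concentrate, and the limit is an \emph{ideal} HYM connection: a singular HYM connection together with a cycle of codimension $2$ that records the lost energy. The existence of this limit, and its description by the Jordan-H\"older filtration, are the result of \cite{HT04,DW04,DW07,Jac15,Sib15,SW15}. One obtains a map $\Fscr$ from the space $\Acal^{ss}(E,h)$ of semistable connections to the space $\widehat M_\HYM(E,h)$ of ideal HYM connections studied in \cite{Tia00,GSTW21}.

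Sibley and Wentworth \cite{SW19} proved that $\Fscr$ is continuous when $[\omega]$ is integral, and they left the general K\"ahler case open. Their proof builds on \cite{GSTW21}. It realizes Uhlenbeck limits in a Quot scheme, matches analytic and algebraic cycles by a singular Bott-Chern formula, and then separates points in the moduli space of Greb and Toma \cite{GT17}. On surfaces there are related continuity theorems that do not need projectivity. Buchdahl, Teleman and Toma \cite{BTT17} treat flat families of rank $2$ sheaves. Zhou \cite{Zho26} treats the closure of the stable locally free locus in a flat family on a K\"ahler surface, by placing Uhlenbeck limits in analytic families and applying a separatedness theorem for semistable sheaves.

This note gives a short direct proof of the theorem of Sibley and Wentworth. The argument involves no coherent sheaves, and it does not need the integrality of $[\omega]$.

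\begin{theorem*}
For any hermitian vector bundle $(E,h)$ on a compact K\"ahler manifold $(X,\omega)$, the map
\[
\Fscr:\Acal^{ss}(E,h)\lra \widehat M_\HYM(E,h)
\]
given by the Yang-Mills flow is continuous for the smooth topology on $\Acal^{ss}(E,h)$. Consequently, it maps the closure $\overline{\Acal^s}(E,h)\subset\Acal^{ss}(E,h)$ of the stable locus continuously to the closure $\overline M_\HYM(E,h)$ of the moduli space of irreducible HYM connections.
\end{theorem*}

As in \cite[Sec.\ 4]{DW07} and \cite[Sec.\ 6]{SW19}, the problem reduces to comparing two sequences $A_i$ and $B_i=g_i(A_i)$ of almost HYM connections, where the $g_i$ are complex gauge transformations. The $g_i$ may degenerate badly. The point of this note is that \emph{their unitary parts still identify the two limits}. By the Bochner formula every exterior power $\ext{k}g_i$, once normalized, is almost parallel. By linear algebra, so is the unitary part of $g_i$ (Section \ref{sec:powers}). Since this unitary part is smooth on all of $X$, Stokes' theorem shows that the cycles agree too (Section \ref{sec:cs}).

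Several ingredients have a history. Taking a limit of the normalized $g_i$ themselves goes back to \cite{Don85,UY86}, and it starts the inductions in \cite{DW04,Jac15,Sib15}. Recording a degenerating isomorphism by all of its exterior powers is the classical idea of complete collineations (see \cite{Tha99}). The linear equation for the derivative of a unitary polar factor is familiar in matrix analysis (see \cite{BM94}). Bubbling multiplicities are computed on four dimensional slices in \cite[Sec.\ 4]{SW15}.

\section{Ideal connections and limits of the flow}\label{sec:ideal}

In this section we fix notation and state the results on the flow that we take from the literature. We write as if $n\geq2$. For $n=1$ one has $|F_A|=|\Lambda F_A|$, all singular sets are empty, and everything concerning cycles, $\ch_2$ and energy measures is to be omitted.

Let $\Acal^{1,1}(E,h)$ be the space of smooth integrable unitary connections with the $C^\infty$ topology, and let $\Acal^s(E,h)\subset\Acal^{ss}(E,h)$ be the subspaces of those inducing slope stable and slope semistable structures. A smooth automorphism $g$ of $E$ acts continuously on $\Acal^{1,1}(E,h)$ by $\dbar_{g(A)}=g\circ\dbar_A\circ g^{-1}$. Put $dv=\omega^n/n!$ and
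\[
K_A=\sqrt{-1}\Lambda F_A-\mu\,{\bf I},\qquad \kappa(A)=\sup|K_A|,\qquad \ch_2(A)=-\frac1{8\pi^2}\tr(F_A\wedge F_A),
\]
where $\mu$ is the topological constant for which $\int_X\tr K_A\,dv=0$. The HYM equation is $K_A=0$. For integrable $A$ there is the pointwise identity
\begin{equation}\label{eqn:energy}
|F_A|^2\,dv=|\Lambda F_A|^2\,dv-8\pi^2\,\ch_2(A)\wedge\frac{\omega^{n-2}}{(n-2)!}\ .
\end{equation}
Thus a bound on $\kappa(A)$ gives bounds on $\|F_A\|_{L^2}$ and $\|\ch_2(A)\|_{L^1}$. The closed geodesic ball with center $x$ and radius $\sigma$ is denoted by $D(x,\sigma)$.

\begin{definition}[cf.\ {\cite{GSTW21}, \cite[Def.\ 2.4]{SW19}}]\label{def:ideal}
An \emph{ideal HYM connection} $\xi=(A,\Ccal)$ consists of an effective analytic $(n-2)$-cycle $\Ccal$ and a smooth integrable HYM connection $A$ on $E|_{X\setminus Z(\xi)}$ with $F_A\in L^2$, such that:
\begin{enumerate}
\item $Z(\xi)$ is closed, has finite Hausdorff $(2n-4)$-measure, and equals $|\Ccal|\cup S(A)$, where $S(A)$ is the set of $x$ at which $\sigma^{4-2n}\int_{D(x,\sigma)}|F_A|^2dv$ does not tend to $0$ with $\sigma$;
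\item the closed current $\ch_2(\xi):=\ch_2(A)-\Ccal$ represents $\ch_2(E)$.
\end{enumerate}
The set of these modulo unitary gauge equivalence is $\widehat M_\HYM(E,h)$.
\end{definition}

The \emph{energy measure} of $\xi$ is
\begin{equation}\label{eqn:nu}
\nu_\xi:=|F_A|^2dv+8\pi^2\,\Ccal\wedge\frac{\omega^{n-2}}{(n-2)!}
=r\mu^2dv-8\pi^2\,\ch_2(\xi)\wedge\frac{\omega^{n-2}}{(n-2)!}\ ,
\end{equation}
where the second equality comes from \eqref{eqn:energy}. Its total mass is independent of $\xi$, and it bounds the mass of $\ch_2(\xi)$ up to a constant.

Let $U\subset X$ be open, and let $A_\infty$ be a unitary connection on a hermitian bundle $E_\infty\to U$. We say that $A_i\to A_\infty$ \emph{modulo gauge on $U$} if there are open sets $V_1\subset V_2\subset\cdots$, relatively compact in $U$ and exhausting it, and isometries $w_i:E\to E_\infty$, such that $A_i$ and $w_i$ are smooth near $\overline V_i$ and $w_i(A_i)\to A_\infty$ in $C^\infty_{loc}(U)$.

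\begin{definition}\label{def:conv}
A sequence $\xi_i=(A_i,\Ccal_i)$ \emph{converges} to $\xi=(A_\infty,\Ccal)$ if
\begin{enumerate}
\item $A_i\to A_\infty$ modulo gauge on $X\setminus Z(\xi)$;
\item $\ch_2(\xi_i)\to\ch_2(\xi)$ as currents;
\item $\Ccal_i$ converges to a subcycle of $\Ccal$.
\end{enumerate}
\end{definition}

This is the convergence used in \cite[Thm.\ 2.5]{SW19}.\footnote{There, (2) is also described as convergence in the mass norm. We read this as weak convergence of measures, which includes $\nu_{\xi_i}\to\nu_\xi$. It cannot mean the total variation norm, in which smooth forms never converge to a current with a nonzero cycle part.} We give $\widehat M_\HYM(E,h)$ the finest topology in which all such sequences converge. Continuity for this topology implies continuity for any other in which they converge.

The first quoted result is the one that defines $\Fscr$. It concerns a single initial condition.

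\begin{theorem}[\cite{Don85,HT04,DW04,DW07,Sib15,SW15}]\label{thm:flow}
Let $A\in\Acal^{ss}(E,h)$. The Yang-Mills flow $A(t)$ with $A(0)=A$ exists for all $t\geq0$, lies in the complex gauge orbit of $A$, and satisfies $(\partial_t+d^*d)|K_{A(t)}|^2\leq0$. There is an ideal HYM connection $\Fscr(A)=\xi=(A_\infty,\Ccal)$ such that, along every sequence $t\to\infty$,
\[
A(t)\to A_\infty\ \text{ modulo gauge on }X\setminus Z(\xi),\qquad \ch_2(A(t))\to\ch_2(\xi).
\]
If $A$ is stable, then $\xi$ is a smooth irreducible HYM connection.
\end{theorem}

We also need two standard local results.

\begin{theorem}[Uhlenbeck \cite{Uhl82}; see {\cite[Secs.\ 2.3, 4.4]{DK90}}]\label{thm:uhl}
Let $A_i$ be HYM connections on $E$ which, on each compact subset of an open set $U$, are eventually smooth with uniformly bounded curvature. Then a subsequence converges modulo gauge on $U$.
\end{theorem}

\begin{theorem}[$\varepsilon$-regularity \cite{CS94,HT04}; see {\cite[Thm.\ 2.1, Lemmas 2.2, 2.6]{Wal18}}]\label{thm:eps}
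Given $L$, there are $\varepsilon_0,\sigma_0,\delta,C>0$ with the following property. Let $A(t)$, $t\geq0$, be a smooth Yang-Mills flow on $(E,h)$, let $x\in X$, and let $0<\sigma\leq\sigma_0$. Suppose that for all large $t$,
\[
\int_X|F_{A(t)}|^2dv\leq L,\qquad \int_{D(x,\sigma)}|F_{A(t)}|^2dv<\varepsilon_0\sigma^{2n-4}.
\]
Then $|F_{A(t)}|\leq C\sigma^{-2}$ on $D(x,\delta\sigma)$ for all large $t$.
\end{theorem}

We fix these constants for $L=\nu_\xi(X)+1$, a number that depends only on $E$ and $\omega$.

\begin{lemma}\label{lem:flow}
In the notation of Theorem \ref{thm:flow}:
\begin{enumerate}
\item $\kappa(A(t))\to0$ as $t\to\infty$;
\item if $0<\sigma\leq\sigma_0$ and $\nu_\xi(D(x,\sigma))<\varepsilon_0\sigma^{2n-4}$, then the interior of $D(x,\delta\sigma)$ misses $Z(\xi)$, and $|F_{A_\infty}|\leq C\sigma^{-2}$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $|K_{A(t)}|^2$ are uniformly bounded by the maximum principle. They tend to $0$ off $Z(\xi)$, hence in $L^1$. Comparison with the heat equation gives $\kappa(A(t+1))^2\leq C'\|K_{A(t)}\|^2_{L^2}$, which proves (1).

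By (1), \eqref{eqn:energy} and \eqref{eqn:nu}, the measures $|F_{A(t)}|^2dv$ converge weakly to $\nu_\xi$. Since $D(x,\sigma)$ is closed, Theorem \ref{thm:eps} applies. It follows that $\nu_\xi\leq C^2\sigma^{-4}dv$ on the interior of $D(x,\delta\sigma)$. Neither $|\Ccal|$ nor $S(A_\infty)$ can meet this open set, and (2) follows.
\end{proof}

\section{The method of exterior powers}\label{sec:powers}

Let $A$ and $B$ be unitary connections on $(E,h)$. We write $\nabla$ for the connection on $\Hom(\ext{k}E,\ext{k}E)$ induced by $A$ on the source and by $B$ on the target. The \emph{unitary part} of a smooth automorphism $g$ of $E$ is the smooth unitary gauge transformation $u=g(g^*g)^{-1/2}$. The following estimate holds however degenerate $g$ may be.

\begin{lemma}\label{lem:polar}
There is a constant $C$, depending only on $r$ and $n$, such that at every point
\[
|u^{-1}(B)-A|\leq C\,\max_{1\leq k\leq r}\frac{|\nabla(\ext{k}g)|}{|\ext{k}g|}\ .
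\]
\end{lemma}

\begin{proof}
The right hand side is unchanged if $(B,g)$ is replaced by $(u^{-1}(B),u^{-1}g)$. So we may assume that $g$ is positive hermitian and $u={\bf I}$. Fix a point and a real unit tangent vector $v$, and set
\[
a=(B-A)(v),\qquad N=\nabla_vg=(d_Ag)(v)+ag .
\]
Since $(d_Ag)(v)$ is hermitian and $a$ is skew-hermitian, $N-N^*=ag+ga$. Choose a unitary basis in which $g$ is diagonal with entries $\lambda_1\geq\dots\geq\lambda_r>0$. Then
\begin{equation}\label{eqn:lyap}
(\lambda_j+\lambda_l)\,a_{jl}=N_{jl}-\overline{N_{lj}}\ .
\end{equation}

Use operator norms, so that $|\ext{k}g|=\lambda_1\cdots\lambda_k$, and let $\eta$ be the maximum over $k$ of $|\nabla_v(\ext{k}g)|/|\ext{k}g|$. By the Leibniz rule, the entries of $\nabla_v(\ext{j}g)$ are the derivatives at $s=0$ of the $j\times j$ minors of $g+sN$. For $I=\{1,\dots,j\}$ and $J=\{1,\dots,j-1,l\}$ with $l>j$, the entries in positions $(I,J)$, $(J,I)$ and $(I,I)$ are respectively
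\[
\lambda_1\cdots\lambda_{j-1}N_{jl}\ ,\qquad
\lambda_1\cdots\lambda_{j-1}N_{lj}\ ,\qquad
\lambda_1\cdots\lambda_j\sum_{m\leq j}\frac{N_{mm}}{\lambda_m}\ .
\]
Each has modulus at most $\lambda_1\cdots\lambda_j\,\eta$. The first two give $|N_{jl}|,|N_{lj}|\leq\lambda_j\eta$. The third, which is valid for all $j\leq r$, gives $|N_{jj}|\leq2\lambda_j\eta$ on subtracting consecutive sums. By \eqref{eqn:lyap}, every entry of $a$ has modulus at most $2\eta$.
\end{proof}

\begin{proposition}\label{prop:connections}
Let $A_i$ and $B_i=g_i(A_i)$ be sequences in $\Acal^{1,1}(E,h)$ with $\kappa(A_i)\to0$ and $\kappa(B_i)\to0$. Suppose that $A_i\to A_\infty$ and $B_i\to B_\infty$ modulo gauge on an open set $U\subset X$. If $u_i$ is the unitary part of $g_i$, then
\begin{equation}\label{eqn:close}
u_i^{-1}(B_i)-A_i\lra0\quad\text{locally uniformly on }U.
\end{equation}
Moreover, $A_\infty$ and $B_\infty$ are unitarily gauge equivalent on $U$.
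\end{proposition}

\begin{proof}
Fix $k$. Let $\phi_i$ be the positive constant multiple of $\ext{k}g_i$ for which $|\phi_i|^2$ has mean $1$ on $X$ (we now use the hermitian norm). It is a holomorphic section of $\Hom(\ext{k}E,\ext{k}E)$ for the connection $\nabla$ induced by $A_i$ and $B_i$. In $\Lambda F_\nabla$ the constants $k\mu$ from the source and the target cancel, so $|\Lambda F_\nabla|\leq C(\kappa(A_i)+\kappa(B_i))$. The Bochner formula gives
\[
\int_X|\nabla\phi_i|^2dv=\int_X\langle\sqrt{-1}\Lambda F_\nabla\,\phi_i,\phi_i\rangle\,dv\lra0 .
\]
By the Kato and Poincar\'e inequalities on $X$, we also have $|\phi_i|\to1$ in $L^2(X)$.

Let $w_i$ and $w_i'$ be isometries for which $w_i(A_i)\to A_\infty$ and $w_i'(B_i)\to B_\infty$. In these gauges the $\phi_i$ are bounded in $L^2$ and solve $\dbar$-equations whose coefficients converge in $C^\infty_{loc}(U)$. Interior elliptic estimates bound them in $C^2_{loc}(U)$. Thus $|\phi_i|$ and $|\nabla\phi_i|$ are equicontinuous on compact subsets of $U$, and so $|\phi_i|\to1$ and $|\nabla\phi_i|\to0$ uniformly there. Since
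\[
\frac{|\nabla(\ext{k}g_i)|}{|\ext{k}g_i|}=\frac{|\nabla\phi_i|}{|\phi_i|}\ ,
\]
Lemma \ref{lem:polar} yields \eqref{eqn:close}.

By \eqref{eqn:close}, the covariant derivatives of the isometries $w_i'u_iw_i^{-1}$ with respect to $A_\infty$ and $B_\infty$ tend to $0$ locally uniformly on $U$. By Arzel\`a-Ascoli, a subsequence converges in $C^1_{loc}(U)$. The limit is a parallel, hence smooth, isometry taking $A_\infty$ to $B_\infty$.
\end{proof}

\section{Chern-Simons forms and the blow-up set}\label{sec:cs}

We now show that the two sequences also concentrate curvature in the same way. This rests on the fact that a set of real codimension $4$ meets almost every four dimensional slice in finitely many points, where Stokes' theorem can be applied.

\begin{lemma}\label{lem:slice}
Let $Z\subset X$ be closed, with finite Hausdorff $(2n-4)$-measure. Let $\gamma_i$ be smooth $3$-forms on $X$ such that $\gamma_i\to0$ locally uniformly on $X\setminus Z$ and $\|d\gamma_i\|_{L^1}$ is bounded. Then $d\gamma_i\to0$ as currents on $X$.
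\end{lemma}

\begin{proof}
By a partition of unity, it is enough to test against $f\,dy_1\wedge\dots\wedge dy_{2n-4}$, where $(x,y)\in\RBbb^4\times\RBbb^{2n-4}$ are real local coordinates and $f$ is a smooth function with compact support in a small open cube $Q\times Q'$. Write $Q_y=Q\times\{y\}$ and
\[
p_i(y)=\int_{Q_y}f\,d\gamma_i\ ,\qquad e_i(y)=\int_{Q_y}|d\gamma_i|\ .
\]
We show that $p_i\to0$ in $L^1(Q')$. The $e_i$ are bounded in $L^1(Q')$. Up to sign, $dp_i$ is the fiber integral of $df\wedge d\gamma_i$, so the $p_i$ are bounded in $W^{1,1}(Q')$. By Rellich's theorem, every subsequence has a further subsequence converging in $L^1$ and almost everywhere to some $p$. It remains to see that $p=0$.

For almost every $y$, the set $Z\cap Q_y$ is finite by Eilenberg's inequality \cite[2.10.25]{Fed69}, and $\liminf e_i(y)<\infty$ by Fatou's lemma. Fix such a $y$ with $p_i(y)\to p(y)$, and let $\eta>0$. Choose $\tilde f\in C_c^\infty(Q_y)$ that is constant near each point of $Z\cap Q_y$ and satisfies $|\tilde f-f|\leq\eta$ on $Q_y$. The support of $d\tilde f$ is a compact subset of $X\setminus Z$, so
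\[
\int_{Q_y}\tilde f\,d\gamma_i=-\int_{Q_y}d\tilde f\wedge\gamma_i\lra0 .
\]
Hence $|p(y)|\leq\eta\liminf e_i(y)$. As $\eta$ is arbitrary, $p(y)=0$.
\end{proof}

\begin{proposition}\label{prop:currents}
In Proposition \ref{prop:connections}, suppose that $X\setminus U$ has finite Hausdorff $(2n-4)$-measure. Then $\ch_2(B_i)-\ch_2(A_i)\to0$ as currents on $X$.
\end{proposition}

\begin{proof}
Since $u_i$ is smooth and unitary on all of $X$, we may replace $B_i$ by $u_i^{-1}(B_i)$ without changing $\ch_2(B_i)$ or $|F_{B_i}|$. Then $a_i=B_i-A_i$ is smooth on $X$ and tends to $0$ locally uniformly on $U$. The Chern-Simons formula reads
\begin{gather*}
\tr(F_{B_i}\wedge F_{B_i})-\tr(F_{A_i}\wedge F_{A_i})=d\gamma_i\ ,\\
\gamma_i=\tr\bigl(a_i\wedge(F_{A_i}+F_{B_i})-\tfrac13\,a_i\wedge a_i\wedge a_i\bigr).
\end{gather*}
Both curvatures are locally uniformly bounded on $U$, so $\gamma_i\to0$ locally uniformly there. By \eqref{eqn:energy}, $d\gamma_i$ is bounded in $L^1(X)$. Now apply Lemma \ref{lem:slice}.
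\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $A^{(i)}\to A$ in $\Acal^{ss}(E,h)$, and write
\[
\Fscr(A^{(i)})=\xi_i=(A^{(i)}_\infty,\Ccal_i),\qquad \Fscr(A)=\xi=(A_\infty,\Ccal).
\]
Since $\Acal^{ss}(E,h)$ is metrizable, it suffices to show that a subsequence of $\xi_i$ converges to $\xi$ in the sense of Definition \ref{def:conv}. We pass to subsequences without changing notation. First we extract a limit of the $\xi_i$ away from a small set.

\begin{lemma}\label{lem:limit}
Along a subsequence, $\nu_{\xi_i}$ converges weakly to a measure $\nu$. The set
\[
Z=\bigl\{x\in X\mid \nu(D(x,\sigma))\geq\varepsilon_0\sigma^{2n-4}\ \text{ for all }\ 0<\sigma\leq\sigma_0\bigr\}
\]
is closed and has finite Hausdorff $(2n-4)$-measure. Along a further subsequence, $A^{(i)}_\infty$ converges modulo gauge on $X\setminus Z$ to a connection $B_\infty$.
\end{lemma}

\begin{proof}
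The $\nu_{\xi_i}$ have the same total mass, which gives $\nu$. The set $Z$ is closed because $x\mapsto\nu(D(x,\sigma))$ is upper semicontinuous. A maximal disjoint family of balls of radius $\sigma\leq\sigma_0$ centered in $Z$ has at most $\nu(X)\varepsilon_0^{-1}\sigma^{4-2n}$ members, and the doubled balls cover $Z$. This bounds the Hausdorff measure.

If $x\notin Z$, there is $\sigma\leq\sigma_0$ such that $\nu_{\xi_i}(D(x,\sigma))<\varepsilon_0\sigma^{2n-4}$ for all large $i$. By Lemma \ref{lem:flow}(2), the $A^{(i)}_\infty$ are then smooth with uniformly bounded curvature on a fixed neighborhood of $x$. So Theorem \ref{thm:uhl} applies on $X\setminus Z$.
\end{proof}

Next we choose two smooth connections in the orbit of each $A^{(i)}$, one close to $\xi$ and the other close to $\xi_i$.

\begin{lemma}\label{lem:two}
Along a subsequence, there are $A_i$ and $B_i$ in the complex gauge orbit of $A^{(i)}$, with $\kappa(A_i)\to0$ and $\kappa(B_i)\to0$, such that
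\begin{enumerate}
\item $A_i\to A_\infty$ modulo gauge on $X\setminus Z(\xi)$, and $\ch_2(A_i)\to\ch_2(\xi)$;
\item $B_i\to B_\infty$ modulo gauge on $X\setminus Z$, and $\ch_2(B_i)-\ch_2(\xi_i)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the flow of $A$ at integer times as $A(m)=g_m(A)$. By Theorem \ref{thm:flow} and Lemma \ref{lem:flow}(1), the sequence $A(m)$ has the properties in (1), with isometries $w_m$ on sets $V_m$, and $\kappa(A(m))\to0$. For fixed $m$, we have $g_m(A^{(i)})\to A(m)$ smoothly on $X$ as $i\to\infty$. Choose an increasing sequence $i(m)$ such that replacing $A(m)$ by $g_m(A^{(i(m))})$ changes each of the following by less than $1/m$: the number $\kappa$, the form $\ch_2$ in $L^1(X)$, and the image under $w_m$ in $C^m(V_m)$. After relabeling, these connections are the $A_i$.

For (2), let $w_i'$ be isometries near $\overline{V_i'}\subset X\setminus(Z\cup Z(\xi_i))$ that realize the convergence $A^{(i)}_\infty\to B_\infty$. Let $\Omega_1,\Omega_2,\dots$ be smooth $(2n-4)$-forms that are dense in the $C^0$ norm. Apply Theorem \ref{thm:flow} and Lemma \ref{lem:flow}(1) to the flow of $A^{(i)}$, with $i$ fixed. For $t_i$ large enough, $B_i=A^{(i)}(t_i)$ satisfies
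\[
\kappa(B_i)<1/i,\qquad \bigl|(\ch_2(B_i)-\ch_2(\xi_i))(\Omega_m)\bigr|<1/i\quad\text{for }m\leq i,
\]
and in a suitable gauge $B_i$ is within $1/i$ of $w_i'(A^{(i)}_\infty)$ in $C^i(V_i')$. The currents $\ch_2(B_i)$ and $\ch_2(\xi_i)$ have uniformly bounded mass, so (2) follows.
\end{proof}

Apply Propositions \ref{prop:connections} and \ref{prop:currents} to $A_i$ and $B_i$ on $U=X\setminus(Z\cup Z(\xi))$. They show that $B_\infty$ is gauge equivalent to $A_\infty$ on $U$, and that $\ch_2(B_i)-\ch_2(A_i)\to0$. With Lemma \ref{lem:two}, the latter gives
\[
\ch_2(\xi_i)\lra\ch_2(\xi),
\]
which is condition (2) of Definition \ref{def:conv}.

By \eqref{eqn:nu}, it follows that $\nu=\nu_\xi$. This measure has a smooth density off $Z(\xi)$, so $\nu(D(x,\sigma))=O(\sigma^{2n})$ for $x\notin Z(\xi)$. Therefore $Z\subset Z(\xi)$ and $U=X\setminus Z(\xi)$. Hence $A^{(i)}_\infty\to A_\infty$ modulo gauge on $X\setminus Z(\xi)$, which is condition (1).

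By \eqref{eqn:nu} again, the cycles $\Ccal_i$ have bounded volume. Bishop's compactness theorem \cite{Bis64} (see \cite[\S16]{Chi89}) says that a subsequence of such effective cycles converges as currents to an effective cycle $\Ccal'$. Then
\[
8\pi^2\,\Ccal'\wedge\frac{\omega^{n-2}}{(n-2)!}\ \leq\ \lim\nu_{\xi_i}\ =\ |F_{A_\infty}|^2dv+8\pi^2\,\Ccal\wedge\frac{\omega^{n-2}}{(n-2)!}\ .
\]
Restricting these measures to the Lebesgue null set $|\Ccal'|$ shows that $\Ccal'\leq\Ccal$, which is condition (3). Thus $\Fscr$ is continuous.

Finally, $\Fscr$ sends $\Acal^s(E,h)$ to irreducible HYM connections by Theorem \ref{thm:flow}. By continuity it sends $\overline{\Acal^s}(E,h)$ into $\overline M_\HYM(E,h)$, and the Main Theorem is proved. \qed

\end{document}
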